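\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[left=1.2in,right=1.2in,bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\WA}{W\!\!A}
\newcommand{\dv}{\operatorname{div}_x}

\begin{document}

\title[Polyharmonic equations in high dimensions]
{The $L^p$ Dirichlet problem and the weak maximum principle for polyharmonic
equations in high-dimensional Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Lipschitz domains of $\R^d$, the published range of $p$ for the $L^p$
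Dirichlet problem for $\Delta^m$, $m\ge2$, shrinks to $p=2$ as $d\to\infty$.
We show that for Lipschitz constants $L\le1$ and $2<p\le\infty$, solvability is
governed by the single quantity $L^2\min\{p,d\}$. The problem is always
solvable if this quantity is below a constant depending only on $m$, and it
can fail if the quantity is above another such constant. In particular, the
critical Lipschitz constant for the weak maximum principle is of order
$d^{-1/2}$, while the $L^4$ problem for the biharmonic equation is solvable in
every dimension as soon as $L$ is below an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $m\ge2$. We study
the Dirichlet problem $(D)_p$ for $\Delta^mu=0$, in which $\nabla^{m-1}u$ is
prescribed in $L^p(\partial\Omega)$. Its endpoint $(D)_\infty$ is the weak
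(Agmon--Miranda) maximum principle
\begin{equation}\label{est.MP}
\norm{\nabla^{m-1}u}_{L^\infty(\Omega)}
\le C\norm{\nabla^{m-1}u}_{L^\infty(\partial\Omega)} .
\end{equation}
For $p$ near $2$ the problem was solved by Dahlberg, Kenig and Verchota
\cite{DKV86}, Verchota \cite{V90}, and Pipher and Verchota \cite{PV95a}. For
larger $p$ the published results are as follows.
\begin{itemize}
\item[(i)] If $d=2$ or $3$, then $(D)_p$ is solvable for $2\le p\le\infty$
\cite{PV92,PV93,PV95b}.
\item[(ii)] If $d\ge4$, then $(D)_p$ may fail for $p>2(d-1)/(d-3)$ when
$d\le2m+1$, and for $p>2m/(m-1)$ when $d\ge2m+1$ \cite{PV92,PV95b}. Shen
\cite{S06a,S06b} proved that these bounds are optimal for $d\le2m+2$, and also
for $m=2$, $d=7$.
\item[(iii)] In the remaining dimensions, solvability is known up to an
exponent of the form $2+O(1/d)$ \cite{S06a,S06c}. In particular, $(D)_4$ for
$\Delta^2$ is open in high dimensions.
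\item[(iv)] For $m=2$ and any $d$, \eqref{est.MP} holds in $C^1$ domains
\cite{PV93}, in convex domains \cite{MM08,KS11}, and, by a theorem of Zhuge
\cite{Z20}, in Lipschitz domains that are $\delta$-quasiconvex with
$\delta<\delta_0$. Here $\delta_0$ depends on $d$ and on the Lipschitz constant.
\end{itemize}

The sharp results in high dimensions rest on pointwise bounds for solutions. A
recent construction of Li \cite{L26} shows that, in general domains,
biharmonic functions with zero data can be unbounded when $d\ge9$.

There is also a perturbation theory for domains with a small Lipschitz
constant or small oscillation of the normal; see \cite{MMS10,DK11,Z20}, and
\cite{FLZ26} for the Laplacian. In these works the required smallness depends
on the dimension. They leave open whether any fixed Lipschitz constant
guarantees $(D)_4$ in all dimensions. More generally, how does the range of $p$
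depend jointly on the dimension and the Lipschitz constant? We answer this
question up to constant factors.

\subsection{Statement of main results}
All bounded domains below have connected boundary.

\begin{definition}
A bounded Lipschitz domain $\Omega$ has \emph{Lipschitz constant at most $L$}
if every boundary point has a neighborhood in which, after a rigid motion,
$\Omega$ is the region above the graph of a function $\varphi$ with
$|\nabla\varphi|\le L$.
\end{definition}

Let $(v)^*$ be the nontangential maximal function of $v$, taken over the
regions
$\Gamma(P)=\{X\in\Omega:|X-P|<2\operatorname{dist}(X,\partial\Omega)\}$.
Let $\WA^{m-1,p}(\partial\Omega)$ be the closure in $L^p$ of the arrays
$\{\partial^\alpha F|_{\partial\Omega}\}_{|\alpha|\le m-1}$ with
$F\in C_0^\infty(\R^d)$.

For $p<\infty$, we say that $(D)_p$ is solvable if for every
$\{f_\alpha\}\in\WA^{m-1,p}(\partial\Omega)$ there is a unique $u$ such that
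$\Delta^mu=0$ in $\Omega$, $(\nabla^{m-1}u)^*\in L^p(\partial\Omega)$, and
$\partial^\alpha u\to f_\alpha$ nontangentially a.e., and if moreover
\[
\norm{(\nabla^{m-1}u)^*}_{L^p(\partial\Omega)}
\le C\sum_{|\alpha|=m-1}\norm{f_\alpha}_{L^p(\partial\Omega)} .
\]
We say that $(D)_\infty$ is solvable if \eqref{est.MP} holds for all solutions
of $(D)_2$.

\begin{theorem}\label{thm.main}
Let $m\ge2$. There are constants $0<c_m<C_m$, depending only on $m$, such that
the following holds for all $d\ge4$, $2<p\le\infty$ and $0<L\le1$.
\begin{itemize}
\item[(a)] If $L^2\min\{p,d\}\le c_m$, then $(D)_p$ is solvable in every bounded
Lipschitz domain in $\R^d$ with Lipschitz constant at most $L$.
\item[(b)] If $L^2\min\{p,d\}\ge C_m$, then $(D)_p$ fails in some such domain.
\end{itemize}
\end{theorem}

Thus the largest Lipschitz constant that guarantees \eqref{est.MP} is of order
$d^{-1/2}$. For a fixed small $L$, the optimal exponent does not tend to $2$ as
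$d\to\infty$. It stays of order $L^{-2}$.

For $m=2$, Kilty and Shen \cite{KS11} proved that $(D)_p$ is equivalent to the
regularity problem $(R)_{p'}$, in which $(\nabla^2u)^*\in L^{p'}$. Taking $p=4$
in Theorem \ref{thm.main}, and noting that $2m/(m-1)\le4$, we obtain:

\begin{corollary}
There is $L_m>0$, depending only on $m$, such that in every dimension $(D)_p$
is solvable for $2\le p\le2m/(m-1)$ in all bounded Lipschitz domains with
Lipschitz constant at most $L_m$. For $m=2$, $(R)_q$ is solvable in these
domains for $4/3\le q\le2$.
\end{corollary}

\begin{remark}
We have not been able to decide whether $(D)_4$ holds for $\Delta^2$ in all
dimensions when the Lipschitz constant is large. That part of the problem in
(iii) remains open. We also make no attempt to optimize $c_m$ and $C_m$.
\end{remark}

Part (a) comes from an inequality whose constant depends on neither $d$ nor
$p$. Write $d=n+1$ and $X=(x,t)\in\R^n\times\R$. Given $\varphi:\R^n\to\R$, set
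\[
\Omega_\varphi=\{t>\varphi(x)\},\qquad s=t-\varphi(x),\qquad
[w]_\alpha=\bigg(\int_{\Omega_\varphi}|s^{-\alpha}w|^p\,\frac{dX}{s}\bigg)^{1/p}.
\]
Throughout the paper, $\gamma=m-\frac12$.

\begin{theorem}\label{thm.apriori}
There are $c_0\in(0,1)$ and $C$, depending only on $m$, with the following
property. Let $n\ge1$ and $p\ge4$, and let $\varphi\in C^\infty(\R^n)$ satisfy
$|\nabla\varphi|\le L$ with $pL^2\le c_0$. Suppose that
$u\in C^\infty(\overline{\Omega_\varphi})$ has bounded support and that
$\nabla^ku=0$ on $\partial\Omega_\varphi$ for $k\le m-1$. Then
\begin{equation}\label{est.apriori}
[u]_\gamma\le C\big([\Delta^mu]_{\gamma-2m}+[\nabla\Delta^mu]_{\gamma-2m-1}\big).
\end{equation}
\end{theorem}

\subsection{Main idea of proof}
We flatten the boundary by the shear $(x,t)\mapsto(x,s)$ and compare $\Delta^m$
with its flat counterpart. The usual tools for such a comparison are too
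expensive here. Interior estimates and Whitney extensions have constants that
depend on $d$, and Calder\'on--Zygmund operators have norm of order $p$,
whereas we can afford only $\sqrt p$. We use two substitutes.

The first is an interior estimate in the norms $[\,\cdot\,]_\alpha$, with a
constant that stays bounded as long as $pL^2\le1$. We build a quadratic form in
$\Delta^ju$ and $\nabla\Delta^ju$ that satisfies a scalar differential
inequality. This is a version of Bernstein's technique, with mixed terms as in
Miranda's function $|\nabla u|^2-u\Delta u$ \cite{M48}. We then apply a weighted
$L^{p/2}$ energy inequality of the type used by Davies \cite{D87}.

The second substitute concerns the error terms. They can be arranged so that no
singular integral appears and the only tangential derivative falls on a
Poisson kernel, in the direction $\nabla\varphi$. By subordination, this
derivative costs the $L^p$ norm of a \emph{one-dimensional} Gaussian variable,
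which is at most $L\sqrt p$. Gaussian averaging of this kind goes back to Pisier
\cite{P88}; compare also Lyons and Zheng \cite{LZ88}.

Constants that depend on $d$ are harmless once \eqref{est.apriori} is known,
because no further smallness is needed. We pass to $(D)_p$ by Shen's criterion
\cite{S06b}. For (b) we use the exteriors of circular cones, as in \cite{PV92}.
The new point is that in high dimensions, concentration of measure makes even a
nearly flat cone act like a thin one.

Section 2 collects preliminary material. The interior estimate is proved in
Section 3, and Theorem \ref{thm.apriori} in Section 4. Parts (a) and (b) of
Theorem \ref{thm.main} are proved in Sections 5 and 6.

\section{Preliminaries}

\subsection{Weak solutions and the $L^2$ theory}
For $P\in\partial\Omega$, write $D_r=D_r(P)=\Omega\cap B_r(P)$ and
$I_r=I_r(P)=\partial\Omega\cap B_r(P)$. We call $u\in W^{m,2}(D_r)$ a
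\emph{weak solution in $D_r$} if $\Delta^mu=0$ in $D_r$ and
$\eta u\in W_0^{m,2}(D_r)$ for all $\eta\in C_0^\infty(B_r(P))$.

The problem $(D)_2$ is solvable in every bounded Lipschitz domain. If the data
come from a function in $C_0^\infty(\R^d)$, the solution also satisfies
$(\nabla^mu)^*\in L^2(\partial\Omega)$, so it is the variational solution
\cite{V90,PV95a}. We will use the following theorem of Shen \cite{S06b}.

\begin{theorem}\label{thm.Shen}
Let $\Omega$ be a bounded Lipschitz domain and $2<p<\infty$. Then $(D)_p$ is
solvable if and only if there are $C,r_0>0$ such that
\begin{equation}\label{est.RH}
\bigg(\fint_{I_r(P)}|(\nabla^{m-1}v)^*|^p\bigg)^{1/p}
\le C\bigg(\fint_{I_{2r}(P)}|(\nabla^{m-1}v)^*|^2\bigg)^{1/2}
\end{equation}
whenever $P\in\partial\Omega$, $0<r<r_0$, $\Delta^mv=0$ in $\Omega$,
$(\nabla^{m-1}v)^*\in L^2(\partial\Omega)$, and $\partial^\alpha v=0$ on
$I_{3r}(P)$ for $|\alpha|\le m-1$.
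\end{theorem}

\begin{remark}\label{rmk.approx}
Such a $v$ is a limit, in $W^{m-1,2}(\Omega)$ and locally uniformly with all
derivatives, of weak solutions in $D_{2r}(P)$. To see this, choose
$F_i\in C_0^\infty(\R^d)$ whose arrays converge to the data of $v$. Choose
$\eta\in C_0^\infty(B_{3r}(P))$ equal to $1$ on $B_{2r}(P)$, and solve $(D)_2$
with the data of $(1-\eta)F_i$.
\end{remark}

\subsection{Flattening the boundary}
Let $\varphi$ be smooth and put $b=\nabla\varphi$, so that $|b|\le L$. We regard
functions on $\Omega_\varphi$ as functions of $(x,s)\in\R^n\times(0,\infty)$.
Note that $dX=dx\,ds$.

The symbols $\nabla$ and $\Delta$ always denote the Euclidean operators, while
$\nabla_x$, $\dv$, $\Delta_x$ and $\partial_s$ refer to the coordinates $(x,s)$.
Thus $\nabla=(D,\partial_s)$ with $D=\nabla_x-b\,\partial_s$. If
$\Delta_0=\Delta_x+\partial_s^2$, then
\begin{equation}\label{eq.flat}
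\Delta_0w=\Delta w+Ew,\qquad Ew=\dv(b\,\partial_sw)+\partial_s(b\cdot Dw).
\end{equation}

\subsection{A Gaussian estimate}
Let $\Lambda=(-\Delta_x)^{1/2}$, and let $P_h=e^{-h\Lambda}$ be the Poisson
semigroup on $\R^n$.

\begin{lemma}\label{lem.Gauss}
For $p\ge2$, $k\ge0$ and $w\in C_0^\infty(\R^n)$,
\[
\norm{\Lambda^kP_hw}_p\le\frac{C_k}{h^k}\norm{w}_p,\qquad
\norm{\Lambda^kP_h\dv(bw)}_p\le\frac{C_kL\sqrt p}{h^{k+1}}\norm{w}_p,
\]
where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Let $\xi$ be a standard Gaussian vector in $\R^n$. Gaussian integration by
parts gives
\[
e^{\tau\Delta_x}\dv(bw)(x)
=(2\tau)^{-1/2}\,\mathbb E\big[\xi\cdot(bw)(x+\sqrt{2\tau}\,\xi)\big].
\]
By Jensen's inequality and a translation in $x$,
\[
\norm{e^{\tau\Delta_x}\dv(bw)}_p^p
\le(2\tau)^{-p/2}\int_{\R^n}\mathbb E|\xi\cdot b(y)|^p\,|w(y)|^p\,dy
\le\Big(\frac{L\sqrt p}{\sqrt{2\tau}}\Big)^p\norm{w}_p^p .
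\]
Also $\norm{e^{\tau\Delta_x}w}_p\le\norm{w}_p$. Now use the subordination formula
\[
\Lambda^kP_h=\int_0^\infty(-\partial_h)^k\mu_h(\tau)\,e^{\tau\Delta_x}\,d\tau,
\qquad \mu_h(\tau)=\frac{h}{2\sqrt\pi}\,\tau^{-3/2}e^{-h^2/4\tau}.
\]
For $j=0,1$, the integral $\int_0^\infty|\partial_h^k\mu_h|\,\tau^{-j/2}d\tau$ is
finite, and by scaling it is a constant multiple of $h^{-k-j}$.
\end{proof}

\section{Interior estimates}

In Sections 3 and 4, \emph{all constants depend only on $m$}. The functions $u$
and $\varphi$ are as in Theorem \ref{thm.apriori}, with $p\ge4$ and $pL^2\le1$.
Put
\[
w_j=\Delta^ju,\qquad y_{2j}=|w_j|,\qquad y_{2j+1}=|\nabla w_j|
\qquad(0\le j\le m).
\]
Since $|\nabla^ku|=O(s^{(m-k)_+})$, all the norms $[y_k]_{\gamma-k}$ are finite.

\begin{theorem}\label{thm.interior}
We have
\[
\sum_{k=0}^{2m-1}[y_k]_{\gamma-k}
\le C\big([u]_\gamma+[y_{2m}]_{\gamma-2m}+[y_{2m+1}]_{\gamma-2m-1}\big).
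\]
\end{theorem}

We begin with a pointwise inequality.

\begin{lemma}\label{lem.Q}
For each $\lambda>0$ there is a function
$Q_\lambda\in C^\infty(\overline{\Omega_\varphi})$ such that
\begin{gather}
C^{-1}\sum_{k=0}^{2m-1}\lambda^{-2k}y_k^2\le Q_\lambda
\le C\sum_{k=0}^{2m-1}\lambda^{-2k}y_k^2,\label{est.Qsize}\\
-\lambda^{-2}\Delta Q_\lambda+c_1Q_\lambda\le CF_\lambda,\label{est.Qsub}
\end{gather}
where $c_1>0$ and
$F_\lambda=y_0^2+\lambda^{-4m}y_{2m}^2+\lambda^{-4m-2}y_{2m+1}^2$.
\end{lemma}

\begin{proof}
By scaling we may take $\lambda=1$. For $1\le k\le2m-1$ define $E_k$ by
$E_{2j+1}=\frac12w_j^2$ and $E_{2j+2}=w_jw_{j+1}$. Then
\[
\Delta E_{2j+1}=|\nabla w_j|^2+w_jw_{j+1},\qquad
\Delta E_{2j+2}=w_{j+1}^2+2\nabla w_j\cdot\nabla w_{j+1}+w_jw_{j+2}.
\]
Hence $\Delta E_k\ge y_k^2-2y_{k-1}y_{k+1}-y_{k-2}y_{k+2}$, where the last term
is present only for even $k$.

Let $a_k=6^{k^2}$. For $i=1,2$ we have $a_k\le\frac16\sqrt{a_{k-i}a_{k+i}}$, so
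\[
a_ky_{k-i}y_{k+i}\le\tfrac1{12}\big(a_{k-i}y_{k-i}^2+a_{k+i}y_{k+i}^2\big).
\]
Summing over $k$, we get
\[
\sum_{k=1}^{2m-1}a_k\Delta E_k
\ge\frac12\sum_{k=1}^{2m-1}a_ky_k^2-\frac12\big(y_0^2+a_{2m}y_{2m}^2\big).
\]
In the same way,
$a_{2j+2}|E_{2j+2}|\le\frac1{12}(a_{2j+1}w_j^2+a_{2j+3}w_{j+1}^2)$. This gives
$\sum_ka_kE_k\ge\frac13\sum_{j<m}a_{2j+1}w_j^2$. Now set
\[
Q_1=\sum_{k=1}^{2m-1}a_kE_k+\frac12\sum_{j=0}^{m-1}|\nabla w_j|^2 .
\]
Then \eqref{est.Qsize} holds. Since
$\frac12\Delta|\nabla w_j|^2\ge-y_{2j+1}y_{2j+3}$ and $a_k\ge6$ for $k\ge1$, we
obtain $\Delta Q_1\ge2\sum_{k=1}^{2m-1}y_k^2-CF_1$. This implies
\eqref{est.Qsub}.
\end{proof}

The next lemma is where the quantity $pL^2$ enters. Its weight is only
Lipschitz in the Euclidean variables, uniformly in $\varphi$, but it is smooth
in the vertical direction.

\begin{lemma}\label{lem.energy}
Let $q\ge2$ and $qL^2\le2$. Let $Q\in C^\infty(\overline{\Omega_\varphi})$ be
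nonnegative with bounded support. Let $\omega=e^{\beta(s)}$, where
$|\beta'|^2+|\beta''|\le As^{-2}$ and $\omega=O(s^2)$ as $s\to0$. Then
\[
-\int_{\Omega_\varphi}\Delta Q\,Q^{q-1}\omega^q
\ge-2A\int_{\Omega_\varphi}s^{-2}(\omega Q)^q .
\]
\end{lemma}

\begin{proof}
Since $\nabla s=(-b,1)$, integration by parts shows that the left-hand side
equals $\int(J_1+J_2)\,\omega^q$, where
\begin{align*}
J_1&=(q-1)Q^{q-2}|DQ|^2-q\beta'Q^{q-1}\,b\cdot DQ,\\
J_2&=(q-1)Q^{q-2}(\partial_sQ)^2+q\beta'Q^{q-1}\partial_sQ .
\end{align*}
Completing the square gives
\[
J_1\ge-\frac{q^2L^2}{4(q-1)}|\beta'|^2Q^q\ge-|\beta'|^2Q^q.
\]
Put $Z=\omega Q$, so that $\omega\,\partial_sQ=\partial_sZ-\beta'Z$. Then
\[
J_2\,\omega^q=(q-1)Z^{q-2}(\partial_sZ)^2-\frac{q-2}{q}\beta'\,\partial_s(Z^q)
-|\beta'|^2Z^q .
\]
Integrating by parts in $s$ yields
$\int J_2\,\omega^q\ge-\int(|\beta''|+|\beta'|^2)Z^q$. Adding the two bounds
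proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.interior}]
Let $q=p/2$, $N=2m+6$ and $\zeta(\sigma)=\sigma^N(1+\sigma)^{-2N}$. For a
constant $K\ge1$ to be chosen, put $\omega=\zeta(\lambda s/K)$ and
$Z=\omega Q_\lambda$. Lemma \ref{lem.energy} applies with $A=N^2+N$. Multiplying
\eqref{est.Qsub} by $Q_\lambda^{q-1}\omega^q$ and integrating, we obtain
\[
c_1\int Z^q\le C\int\omega F_\lambda Z^{q-1}+2A\int(\lambda s)^{-2}Z^q .
\]
Let $a=(4A/c_1)^{1/2}$. The part of the last integral where $\lambda s\ge a$ can
be absorbed on the left. H\"older's inequality then gives
\begin{equation}\label{est.Z}
\norm{Z}_q\le C\norm{\omega F_\lambda}_q
+C\norm{1_{\{\lambda s<a\}}(\lambda s)^{-2}Z}_q .
\end{equation}

We multiply \eqref{est.Z} by $\lambda^{2\gamma+1/q}$ and take the norm in
$L^q(d\lambda/\lambda)$. Set $\theta_k=2(\gamma-k)+1/q$, and note that
$|\theta_k|\le N-3$ for $0\le k\le2m+1$. For any $\psi\ge0$, the substitution
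$\sigma=\lambda s$ shows that
\[
\norm{\lambda^{\theta_k}\psi(\lambda s)\,y_k^2}_{L^q(dX\,d\lambda/\lambda)}
=\norm{\sigma^{\theta_k}\psi(\sigma)}_{L^q(d\sigma/\sigma)}\,[y_k]_{\gamma-k}^2 .
\]
For $\psi(\sigma)=\zeta(\sigma/K)$, the first factor on the right lies between
$C^{-1}K^{\theta_k}$ and $CK^{\theta_k}$. For
$\psi(\sigma)=1_{\{\sigma<a\}}\sigma^{-2}\zeta(\sigma/K)$, it is at most
$CK^{-N}\le CK^{\theta_k-3}$. These bounds are uniform in $q\ge2$. In view of
\eqref{est.Qsize}, we get
\[
\sum_{k=0}^{2m-1}K^{\theta_k}[y_k]_{\gamma-k}^2
\le C\sum_{k\in\{0,2m,2m+1\}}K^{\theta_k}[y_k]_{\gamma-k}^2
+\frac{C}{K^3}\sum_{k=0}^{2m-1}K^{\theta_k}[y_k]_{\gamma-k}^2 .
\]
Choosing $K$ large, depending only on $m$, completes the proof.
\end{proof}

\section{Green's function of the half-space}

For $s,\sigma>0$, define an operator on functions of $x$ by
\[
G(s,\sigma)=\frac1{((m-1)!)^2}\int_0^{\min\{s,\sigma\}}
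(s-\rho)^{m-1}(\sigma-\rho)^{m-1}P_{s+\sigma-2\rho}\,d\rho .
\]
This is a form of Boggio's formula. After a Fourier transform in $x$, $\Lambda$
becomes a number $\kappa>0$, and $-\Delta_0$ factors as
$(\kappa-\partial_s)(\kappa+\partial_s)$. We invert $(\kappa-\partial_s)^m$ by
integrating from $+\infty$, and $(\kappa+\partial_s)^m$ by integrating from $0$.
This gives
\begin{equation}\label{eq.Green}
u(\cdot,s)=(-1)^m\int_0^\infty G(s,\sigma)\,\Delta_0^mu(\cdot,\sigma)\,d\sigma .
\end{equation}
For each $\kappa$, the symbol of $G$ is the Green's function of an ordinary
differential operator of order $2m$. As a function of $\sigma$, it is of class
$C^{2m-2}$, is smooth on each side of $\sigma=s$, and is $O(\sigma^m)$ as
$\sigma\to0$.

For $0\le k\le2m-1$ set
\[
\mathcal K_k(s,\sigma)=
\begin{cases}
s^m\sigma^{m-1-k},&\sigma>2s,\\[2pt]
s^{2m-1-k}\log\dfrac{4s}{|s-\sigma|},&s/2\le\sigma\le2s,\\[8pt]
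s^{2m-1-k}(\sigma/s)^{(m-k)_+},&\sigma<s/2.
\end{cases}
\]

\begin{lemma}\label{lem.kernel}
Let $s\ne\sigma$ and $k\le2m-1$. With norms taken in $L^p(\R^n)$,
\begin{align*}
\norm{\partial_\sigma^a\Lambda^lG(s,\sigma)w}_p
&\le C\,\mathcal K_k(s,\sigma)\norm{w}_p&&\text{if }a+l=k,\\
\norm{\partial_\sigma^a\Lambda^lG(s,\sigma)\dv(bw)}_p
&\le CL\sqrt p\;\mathcal K_k(s,\sigma)\norm{w}_p&&\text{if }a+l=k-1.
\end{align*}
\end{lemma}

\begin{proof}
Put $h=|s-\sigma|$ and $r=\min\{s,\sigma\}$. Up to a constant,
\[
G=\int_0^r\rho^{m-1}T(h,\rho)\,d\rho,\qquad T(h,\rho)=(h+\rho)^{m-1}P_{h+2\rho}.
\]
By Lemma \ref{lem.Gauss}, $\norm{T}\le C(h+\rho)^{m-1}$, and each application of
$\partial_h$, $\partial_\rho$ or $\Lambda$ costs a factor $C(h+\rho)^{-1}$.
Composition with $w\mapsto\dv(bw)$ costs $CL\sqrt p\,(h+\rho)^{-1}$. We prove the
first inequality. The second follows in the same way, with the extra factor
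$L\sqrt p$.

If $\sigma>s$, then $\partial_\sigma=\partial_h$. If $\sigma<s$, then
$\partial_\sigma=\partial_r-\partial_h$. The term containing no $\partial_r$ is
bounded by
\[
C\int_0^r\rho^{m-1}(h+\rho)^{m-1-k}\,d\rho .
\]
This is at most $Cr^mh^{m-1-k}$ when $\sigma\notin[s/2,2s]$. Otherwise it is at
most $Cs^{2m-1-k}\log(4s/h)$. In both cases it is at most $C\mathcal K_k$.

The terms containing $\partial_r$ occur only for $\sigma<s$, where $r=\sigma$ and
$h+r=s$. By the Leibniz rule they are bounded by sums of
\[
C\sigma^{m-1-i}s^{m-k+i}=Cs^{2m-1-k}(\sigma/s)^{m-1-i},
\qquad 0\le i\le\min\{k,m\}-1 .
\]
Since $m-1-i\ge(m-k)_+$, these are also at most $C\mathcal K_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.apriori}]
By \eqref{eq.flat}, $\Delta_0w_i=w_{i+1}+Ew_i$. Telescoping gives
\[
\Delta_0^mu=w_m+\sum_{j=0}^{m-1}\Delta_0^j\,Ew_{m-1-j}.
\]
We insert this in \eqref{eq.Green} and integrate by parts in $\sigma$, frequency
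by frequency. With $G_j=(\partial_\sigma^2-\Lambda^2)^jG$, the result is
\begin{equation}\label{eq.repr}
\begin{aligned}
(-1)^mu(\cdot,s)=\int_0^\infty G\,w_m\,d\sigma
&+\sum_{j=0}^{m-1}\int_0^\infty G_j\,\dv(b\,\partial_\sigma w_{m-1-j})\,d\sigma\\
&-\sum_{j=0}^{m-1}\int_0^\infty\partial_\sigma G_j\,(b\cdot Dw_{m-1-j})\,d\sigma .
\end{aligned}
\end{equation}

Let us check that there are no boundary terms. Such a term would pair
$\partial_\sigma^aG$ with $\partial_\sigma^{a'}\nabla w_{m-1-j}$, where
$a+a'\le2j$. At $\sigma=s$ these terms cancel, because $a\le2m-2$. At $\sigma=0$
the first factor vanishes if $a\le m-1$. If $a\ge m$, the second factor consists
of derivatives of $u$ of order $2m-2j-1+a'\le m-1$, which vanish on the
boundary.

Apply Lemma \ref{lem.kernel} with $k=0$ to the first term in \eqref{eq.repr},
and with $k=2j+1$ to the others. Since $|\nabla w_{m-1-j}|=y_{2m-k}$, we obtain
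\begin{align*}
\norm{u(\cdot,s)}_p&\le C\int_0^\infty\mathcal K_0\,\norm{y_{2m}(\cdot,\sigma)}_p\,d\sigma\\
&\quad+CL\sqrt p\sum_{k=1}^{2m-1}\int_0^\infty\mathcal K_k\,
\norm{y_{2m-k}(\cdot,\sigma)}_p\,d\sigma .
\end{align*}
The kernel $s^{-\gamma}\mathcal K_k(s,\sigma)\sigma^{\gamma-2m+k+1}$ depends only
on $\sigma/s$. It has a logarithmic singularity at $\sigma=s$, and it is bounded
by $\min\{\sigma/s,s/\sigma\}^{1/2}$ for $\sigma\notin[s/2,2s]$. Hence it is
integrable with respect to $d\sigma/\sigma$. Young's inequality on the
multiplicative group $(0,\infty)$ gives
\[
[u]_\gamma\le C[y_{2m}]_{\gamma-2m}+CL\sqrt p\sum_{k=1}^{2m-1}[y_k]_{\gamma-k}.
\]
We bound the sum by Theorem \ref{thm.interior}. If $pL^2\le c_0$ and $c_0$ is
small, the resulting term $CL\sqrt p\,[u]_\gamma$ is absorbed on the left. This
proves \eqref{est.apriori}.
\end{proof}

\section{The Dirichlet problem and the maximum principle}

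In this section, constants may depend on $d$, $p$ and $\Omega$. The constant
$c_0$ is still the one in Theorem \ref{thm.apriori}. We write $[w]_{\alpha,U}$
for the norm $[w]_\alpha$ with the integral restricted to $U$.

\begin{theorem}\label{thm.local}
Let $p\ge4$, and let $\varphi$ be Lipschitz with $\varphi(0)=0$,
$|\nabla\varphi|\le L$ and $pL^2\le c_0$. Put $D_r=\Omega_\varphi\cap B_r(0)$. If
$u$ is a weak solution in $D_{2r}$, then
\[
[u]_{\gamma,D_r}\le Cr^{\frac np-\gamma}\bigg(\fint_{D_{2r}}|u|^2\bigg)^{1/2},
\]
where $C$ depends only on $m$, $d$ and $p$.
\end{theorem}

\begin{proof}
By scaling, let $r=1$. Assume first that $\varphi$ is smooth, so that $u$ is
smooth up to the graph. In this step we need only $\varphi(0)\ge0$, which
ensures $s\le3$ in $D_2$.

Let $1\le a<a'\le3/2$ and $\e=a'-a$. Choose $\eta\in C_0^\infty(B_{a+\e/2})$ with
$\eta=1$ on $B_a$ and $|\nabla^k\eta|\le C_k\e^{-k}$. For $i=0,1$, the function
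$\nabla^i\Delta^m(\eta u)$ involves derivatives of $u$ of order at most $2m-1+i$.
On the support of $\eta$, the classical interior estimate gives
\[
|\nabla^ku(X)|\le C(\e s)^{-k}\bigg(\fint_{B(X,\e s/16)}|u|^p\bigg)^{1/p}.
\]
Apply Theorem \ref{thm.apriori} to $\eta u$ and use Fubini's theorem. We obtain
\[
[u]_{\gamma,D_a}\le C\e^{-M}[u]_{\gamma-1,D_{a'}}
\]
for some $M=M(m)$.

For $0<\theta<1$, split $D_{a'}$ according to whether $s<\theta$ or $s\ge\theta$.
Using the interior estimate on the second part, we get
\[
[u]_{\gamma-1,D_{a'}}\le\theta[u]_{\gamma,D_{a'}}
+C\theta^{-M'}\norm{u}_{L^2(D_{7/4})}.
\]
Taking $\theta$ to be a small multiple of $\e^M$ gives
\[
[u]_{\gamma,D_a}\le\tfrac12[u]_{\gamma,D_{a'}}
+C(a'-a)^{-M''}\norm{u}_{L^2(D_{7/4})}.
\]
Since $[u]_{\gamma,D_{3/2}}<\infty$, the standard iteration lemma
\cite[Ch.~V, Lemma 3.1]{G83} yields
$[u]_{\gamma,D_1}\le C\norm{u}_{L^2(D_{7/4})}$. The constant does not depend on
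the smoothness of $\varphi$.

For general $\varphi$, choose smooth $\varphi_i\ge\varphi$ with
$|\nabla\varphi_i|\le L$ and $\varphi_i\to\varphi$ uniformly. Fix
$\eta\in C_0^\infty(B_2)$ equal to $1$ on $B_{15/8}$. Let $u_i$ be the orthogonal
projection of $\eta u$ onto $W_0^{m,2}(\Omega_{\varphi_i}\cap B_2)$ for the inner
product $\int\nabla^mv\cdot\nabla^mw$.

Every compact subset of $D_2$ lies in $\Omega_{\varphi_i}$ for large $i$, so
$u_i\to\eta u$ in $W^{m,2}$. Moreover, $u_i$ is polyharmonic in
$\Omega_{\varphi_i}\cap B_{15/8}$ and has zero data on the graph of $\varphi_i$.
We apply the first step to $u_i$ and conclude by Fatou's lemma.
\end{proof}

\begin{corollary}\label{cor.local}
Under the assumptions of Theorem \ref{thm.local}, put
\[
\mathcal E=\bigg(\fint_{D_{2r}}|\nabla^{m-1}u|^2\bigg)^{1/2},\qquad
\mathcal M(P)=\sup_{\Gamma(P)\cap B_{r/2}}|\nabla^{m-1}u| .
\]
Then
\begin{gather}
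|\nabla^{m-1}u(X)|\le C(s/r)^{\frac12-\frac np}\,\mathcal E
\qquad\text{for }X\in D_{r/2},\label{est.point}\\
\bigg(\frac1{r^n}\int_{\partial\Omega_\varphi}\mathcal M^p\bigg)^{1/p}
\le C\mathcal E .\label{est.max}
\end{gather}
\end{corollary}

\begin{proof}
The zero extension of $u$ vanishes on a fixed portion of $B_{2r}$. By
Poincar\'e's inequality and Theorem \ref{thm.local},
$[u]_{\gamma,D_r}\le Cr^{n/p-1/2}\mathcal E$. For $X\in D_{r/2}$, the interior
estimate gives
\[
|\nabla^{m-1}u(X)|^p\le Cs(X)^{\frac p2-n}\int_{B(X,s(X)/4)}
|s^{-\gamma}u|^p\,\frac{dY}{s},
\]
and \eqref{est.point} follows.

A given $Y$ lies in one of these balls, with $X\in\Gamma(P)$, only for $P$ in a
set of measure at most $Cs(Y)^n$. Therefore
$\int\mathcal M^p\le Cr^{p/2}[u]_{\gamma,D_r}^p$, which is \eqref{est.max}.
\end{proof}

By Remark \ref{rmk.approx}, and after decreasing $r$ by a fixed factor,
Corollary \ref{cor.local} also applies to $L^2$ solutions whose data vanish
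locally.

\begin{proof}[Proof of Theorem \ref{thm.main}(a)]
Let $c_m=c_0/4$.

\emph{The case $p<\infty$.} We verify \eqref{est.RH}. If $p\le d$, we use
\eqref{est.max} with the exponent $\max\{p,4\}$. If $p>d$, then $4dL^2\le c_0$,
and we use \eqref{est.point} with the exponent $4d$.

Cover $I_r(P)$ by a bounded number of surface balls of radius $cr$, with $c$
small. On each of the corresponding regions,
\[
\mathcal E^2\le C\fint_{I_{2r}(P)}|(\nabla^{m-1}v)^*|^2 .
\]
This bounds the part of $(\nabla^{m-1}v)^*$ that comes from points within a
small multiple of $r$ from the boundary. The remaining part is bounded
pointwise by the right-hand side of \eqref{est.RH}, by interior estimates, as in
\cite{S06a,S06b}. Thus \eqref{est.RH} holds, and Theorem \ref{thm.Shen} applies.

\emph{The case $p=\infty$.} Again $4dL^2\le c_0$, so \eqref{est.point} holds with
the power $1/4$ of $s/r$. Let $u$ solve $(D)_2$ with data $\{f_\alpha\}$, where
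$|f_\alpha|\le1$ for $|\alpha|=m-1$. Fix $X\in\Omega$, let
$r=\operatorname{dist}(X,\partial\Omega)$, and let $P\in\partial\Omega$ satisfy
$|X-P|=r$.

For $|\alpha|\le m-2$, the tangential derivatives of $f_\alpha$ are given by the
entries of order $|\alpha|+1$. Hence these $f_\alpha$ are Lipschitz. Subtracting
from $u$ a polynomial of degree $m-2$, we may assume that they vanish at $P$.
Integrating along paths in $\partial\Omega$ then gives
\[
|f_\alpha(Y)|\le C|Y-P|^{m-1-|\alpha|},\qquad|\alpha|\le m-1 .
\]

Let $\{\eta_j\}_{j\ge0}$ be a smooth dyadic partition of unity, with $\eta_0$
supported in $B_{8r}(P)$ and $\eta_j$ supported in
$B_{2^{j+3}r}(P)\setminus B_{2^{j+1}r}(P)$ for $j\ge1$. Multiply the array
$\{f_\alpha\}$ by $\eta_j$ according to the Leibniz rule, and let $u_j$ be the
$L^2$ solution with the resulting data. Then $u=\sum_ju_j$, and only indices with
$2^jr\le C$ occur. The top-order data of $u_j$ are bounded by $C$, so
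\[
\int_{\partial\Omega}|(\nabla^{m-1}u_j)^*|^2\le C(2^jr)^n .
\]
For $j$ below a fixed constant, this gives $|\nabla^{m-1}u_j(X)|\le C$.

For larger $j$, the data of $u_j$ vanish on $I_{2^{j+1}r}(P)$. We apply
\eqref{est.point} in a ball centered at $P$ with radius comparable to $2^jr$. The
last display shows that $\mathcal E\le C$ there, and so
$|\nabla^{m-1}u_j(X)|\le C2^{-j/4}$. Summing over $j$ proves \eqref{est.MP}.
\end{proof}

\section{Counterexamples}

The existence of singular solutions in thin cones is classical
\cite{PV92,KMR01}. We need to know how wide the excluded cone may be.

\begin{lemma}\label{lem.cone}
There is $h_m\ge2\sqrt m$, depending only on $m$, with the following property.
Let $0<L\le1$ and $L\sqrt k\ge h_m$, and let
\[
\mathcal C=\{(x',t)\in\R^{k-1}\times\R:\ t>-L|x'|\}.
\]
Then there is a nonzero $U\in C^\infty(\overline{\mathcal C}\setminus\{0\})$,
homogeneous of some degree $\lambda\in(0,1/2)$, such that $\Delta^mU=0$ in
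$\mathcal C$ and $\nabla^jU=0$ on $\partial\mathcal C\setminus\{0\}$ for
$j\le m-1$.
\end{lemma}

\begin{proof}
Note that $k\ge4m$. Give $S^{k-1}$ its normalized measure, let $\mathcal A$ be its
nonnegative Laplacian, and put $S=\mathcal C\cap S^{k-1}$. In polar coordinates,
$(-\Delta)^m(r^\lambda\Phi)=r^{\lambda-2m}\mathcal P_\lambda\Phi$, where
\[
\mathcal P_\lambda=\prod_{j=0}^{m-1}(\mathcal A-\nu_j),\qquad
\nu_j=(\lambda-2j)(\lambda-2j+k-2).
\]
Let $\mu(\lambda)$ be the lowest eigenvalue of the symmetric form
$\langle\mathcal P_\lambda\Phi,\Phi\rangle$ on $W_0^{m,2}(S)$. It is continuous in
$\lambda$.

For $0\le\lambda\le1/2$ and $j\ge1$, we have $k/2\le-\nu_j\le2mk$. At $\lambda=0$
we have $\nu_0=0$. Since $W_0^{m,2}(S)$ contains no nonzero constant, it follows
that $\mu(0)>0$.

Now let $\lambda=1/2$, so that $k/4\le\nu_0\le k$. Then
$k^{-m}\mathcal P_{1/2}1\le-2^{-m-1}$. Put $z=\sqrt k\,\theta_k$ for
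$\theta\in S^{k-1}$, and let $h=h_m/2$. Then $S\supset\{z\ge-h\}$.

Fix a smooth function $0\le\chi\le1$ that equals $1$ on $(-\infty,0]$ and $0$ on
$[1,\infty)$. Let $\Psi=\chi(z+h)$, so that $\Phi=1-\Psi\in W_0^{m,2}(S)$. On
functions of $z$,
\[
k^{-1}\mathcal A=-(1-z^2/k)\,\partial_z^2+(1-1/k)\,z\,\partial_z .
\]
Hence $|k^{-m}\mathcal P_{1/2}\Psi|\le C(1+h)^m$, with $C=C(m)$. The function
$\Psi$ is supported in the cap $\{z\le1-h\}$, whose measure is at most
$e^{-(h-1)^2/2}$ \cite[Lemma 2.2]{B97}. Therefore
\[
k^{-m}\langle\mathcal P_{1/2}\Phi,\Phi\rangle
\le-2^{-m-1}+C(1+h)^me^{-(h-1)^2/2}<0
\]
if $h_m$ is large. Thus $\mu(1/2)<0$, and $\mu(\lambda)=0$ for some
$\lambda\in(0,1/2)$. A corresponding eigenfunction $\Phi_\lambda$ is smooth on
$\overline S$, and we take $U=r^\lambda\Phi_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(b)]
Let $C_m=2h_m^2$ and $k=\min\{d,\lfloor p/2\rfloor+1\}$, with $k=d$ if
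$p=\infty$. Then $L\sqrt k\ge h_m$ and $p\ge2(k-1)$. Write
$x=(x',x'')\in\R^{k-1}\times\R^{d-k}$, and put
\[
\varphi(x)=-L\min\{|x'|,(1-|x|)_+\}.
\]
Let $\Omega_0\subset\{t>0\}$ be a smooth bounded convex domain whose boundary
contains $\{|x|\le2,\ t=0\}$. Set
\[
\Omega=\Omega_0\cup\{\varphi(x)<t\le0\}.
\]
This domain has Lipschitz constant at most $L$. It is contained in
$\{(x',t)\in\mathcal C\}$, and it coincides with this set near the origin.

Let $v(X)=U(x',t)$, with $U$ as in Lemma \ref{lem.cone}, and let
$\rho=|(x',t)|$. Then $\Delta^mv=0$ in $\Omega$, and the Dirichlet data of $v$
vanish a.e.\ near the origin.

The set $\{\rho=0\}$ does not meet $\Omega$. Hence $\rho(P)\le C\rho(X)$ for
$X\in\Gamma(P)$, and so $(\nabla^{m-1}v)^*\le C\rho^{\lambda-m+1}$. This belongs to
$L^2(\partial\Omega)$, because $k\ge4m$.

On the other hand, $\nabla^{m-1}U$ is not identically zero, and it is homogeneous
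of degree $\lambda-m+1<-1/2$. Looking at the vertical segments above boundary
points near the origin, we find
\[
(\nabla^{m-1}v)^*\ge|x'|^{\lambda-m+1}g(x'/|x'|)
\]
there, where $g\ge0$ is not a.e.\ zero. Since $p\ge2(k-1)$, this function is not
in $L^p$ near the origin. If $p<\infty$, then \eqref{est.RH} fails, and so does
$(D)_p$ by Theorem \ref{thm.Shen}.

If $p=\infty$, then $k=d$ and $v$ is smooth on $\overline\Omega\setminus\{0\}$. Its
data vanish near $0$, so they are the array of a function in
$C_0^\infty(\R^d)$. Thus $v$ is an $L^2$ solution with bounded data, while
$\nabla^{m-1}v$ is unbounded. Hence \eqref{est.MP} fails.
\end{proof}

\end{document}
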